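\documentclass[letterpaper,10pt,conference]{ieeeconf}
\let\proof\relax\let\endproof\relax
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\re}{Re}

\title{\LARGE\bf A Weak Circle Criterion Independent of Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak Circle Criterion confines the solutions of a Lur'e system to an
ellipsoid, whose size can grow without limit as the time scales of the plant
separate. We show that the same hypotheses give an ultimate output bound that
depends on the plant only through its order $d$ and an index $\rho<1$ read from
the Nyquist plot. In normalized units the bound is $\sinh(6d\artanh\rho)$, and
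$6d$ cannot be replaced by less than $2d-1$. We also determine the exact
worst-case growth rate, $(1-\rho)^{-(d-1/2)}$, as $\rho\to1$. The new bounds yield
a less conservative test for global asymptotic stability.
\end{abstract}

\section{Introduction}
Many control systems are linear except for one component, such as a saturating
actuator. They are modeled as Lur'e systems, in which a linear time-invariant
plant $G(s)$ is in feedback with a static, possibly time-varying, nonlinearity
$n(t,y)$. When the nonlinearity lies in a sector, the Circle Criterion gives a
graphical test for global asymptotic stability \cite{Khalil}.

Materassi, Salapaka and Basso \cite{MSB} relaxed the sector to a hyperbolic one.
Their weak Circle Criterion concludes that all solutions approach an ellipsoid.
The resulting output bound then allows a second sector condition to be checked on
a bounded range only. The idea was carried over to integral quadratic constraints
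in \cite{MS}. Ultimate bounds also follow from exponential weighting \cite{DV},
from input-to-state versions of the Circle Criterion \cite{JLR,SL}, and from
peak-to-peak analysis by matrix inequalities \cite{ANP,SKMA}.

These estimates rest on a single exponential rate or a single quadratic form, and
the available rate is limited by the slowest pole. They therefore deteriorate for
stiff or lightly damped plants, an effect already present without feedback
\cite{VD}. Nonquadratic Lyapunov functions can do better on a given plant
\cite{HHL}, but they give no a priori estimate. For linear systems such an
estimate exists: the peak gain of a stable, strictly proper plant of order $d$ is
at most $2d$ times its $H_\infty$ norm, wherever the poles lie \cite{BD,GCP}. To
our knowledge, no counterpart is known for loops that satisfy the Circle
Criterion.

In this paper we obtain that counterpart. We first replace the ellipsoid of
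\cite{MSB} by an intersection of quadrics, associated with different rates and in
general indefinite. This region is contained in the ellipsoid, and its output
width is bounded independently of the poles. A second estimate, based on Hankel
singular values, handles small loop gains. A lower bound then shows that the
worst case is exponential in the order, unlike the linear case, and that our
exponent is within a constant factor of the best one. Invariant ellipsoids admit
no such bound, already for $d=2$.

Indefinite quadratic forms obtained from a shifted frequency condition are a
known tool in oscillation and dominance theory \cite{LBS,MFS}. What is new here
is their quantitative combination across several rates.

Section \ref{sec:main} states and proves the results, Section \ref{sec:ex} works
out an example, and Section \ref{sec:concl} gives a summary.

\section{Main Results}\label{sec:main}
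Let $(A,B,C)$ be a minimal realization of a real SISO plant $G(s)$ of order
$d\ge1$, with input $u=-n(t,y)$. As in the output bound and the stability theorems
of \cite{MSB}, the plant is strictly proper and $n$ is regular enough for
solutions to exist.

\begin{dfn}[Hyperbolic Sector \cite{MSB}]
Let $\alpha<\beta$ and $M\ge0$. The nonlinearity lies in the sector
$(\alpha,\beta,M)$ at $(t,y)$ if
\begin{equation}\label{eq:sector}
 \frac{(n(t,y)-\alpha y)(\beta y-n(t,y))}{\beta-\alpha}\ge -M .
\end{equation}
\end{dfn}

We center the sector by setting
\[
 c=\tfrac{\alpha+\beta}2,\qquad r=\tfrac{\beta-\alpha}2,\qquad
 m=\sqrt{(\beta-\alpha)M},
\]
and $v=u+cy$, $z=ry$, $A_c=A-cBC$. The system and (\ref{eq:sector}) become
\begin{equation}\label{eq:sys}
 \dot x=A_cx+Bv,\qquad z=rCx,\qquad v^2\le m^2+z^2 .
\end{equation}
A \emph{solution} will mean any trajectory that satisfies (\ref{eq:sys}) for
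almost all $t$ beyond some initial time. The transfer function from $v$ to $z$ is
$H=rG/(1+cG)$, and $h$ denotes its impulse response.

\begin{dfn}[Circle Index]
The sector is \emph{admissible} if $A_c$ is Hurwitz and $\rho:=\|H\|_\infty<1$.
We call $\rho$ its index and write $\delta=1-\rho$.
\end{dfn}

Admissibility is the circle condition assumed in \cite{MSB}, because
$(1+H)/(1-H)=(1+\beta G)/(1+\alpha G)$. Graphically, $1/\rho$ is the factor by
which $[\alpha,\beta]$ can be widened about its center before the Nyquist plot
touches the critical circle. From now on the sector is admissible.

\begin{dfn}[Certificate]
A certificate is a pair $(\lambda,P)$, with $\lambda>0$ and $P$ symmetric of any
signature, such that for all $(x,v)$
\begin{equation}\label{eq:cert}
 2x^TP(A_cx+Bv)+2\lambda x^TPx\le v^2-(rCx)^2 .
\end{equation}
We denote by $\Omega$ the set of states that satisfy $2\lambda x^TPx\le m^2$ for
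every certificate.
\end{dfn}

Up to scaling, the Kalman--Yakubovich--Popov solution used in \cite{MSB} is a
certificate with $P>0$. Hence $\Omega$ is contained in the corresponding
ellipsoid.

To estimate $\Omega$ we use coordinates ordered by time scale. Let
$p_1,\dots,p_d$ be the eigenvalues of $A_c$, with $a_j=-\re p_j$ nondecreasing.
Define $\Pi_0=1$ and
\[
 b_j=\frac{s+\bar p_j}{s-p_j},\quad \Pi_k=b_1\cdots b_k,\quad
 \varphi_j=\frac{\sqrt{2a_j}}{s-p_j}\,\Pi_{j-1}.
\]
The $\varphi_j$ form the Takenaka--Malmquist basis \cite{HVW} of the strictly
proper functions with denominator $\prod_j(s-p_j)$. They are orthonormal for the
measure $d\omega/2\pi$ on the imaginary axis. For a state $x$, write
\begin{gather*}
 F(s):=rC(sI-A_c)^{-1}x=\sum_{j=1}^d\xi_j\varphi_j(s),\\
 S_k:=\sum_{j\le k}\sqrt{2a_j}\,|\xi_j| .
\end{gather*}
Since $rCx=\lim_{s\to\infty}sF(s)$, we have $|rCx|\le S_d$. Finally, let
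\[
 \kappa(\lambda)=\rho\prod_{j=1}^d\frac{\lambda+a_j}{|\lambda-a_j|}.
\]

The first lemma bounds the coordinates faster than $\lambda$ in terms of the
slower ones.

\begin{lem}\label{lem:key}
Suppose that $\kappa=\kappa(\lambda)<1$, and let $k$ be the number of $a_j$ below
$\lambda$. There are a certificate $(\lambda,P)$ and a number
$\gamma\in(0,\kappa]$ such that, for all $x$,
\begin{equation}\label{eq:key}
 2\lambda\sum_{j>k}|\xi_j|^2\le
 2\lambda\gamma^2x^TPx+\frac{\kappa^2}{1-\kappa^2}S_k^2 .
\end{equation}
\end{lem}

\begin{proof}
Put
\[
 \gamma=\rho\prod_{j>k}\frac{a_j+\lambda}{a_j-\lambda},\qquad
 \mu=\prod_{j\le k}\frac{\lambda-a_j}{\lambda+a_j},
\]
so that $\gamma=\kappa\mu$. On the line $\re s=-\lambda$ we have
$1\le|b_j|\le(\lambda+a_j)/|\lambda-a_j|$. The function $H/\Pi_d$ is analytic in
the left half-plane, so its modulus there is at most $\rho$. Thus, on the line,
\begin{equation}\label{eq:line}
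 |H/\Pi_k|\le\gamma,\qquad |1/\Pi_k|\ge\mu .
\end{equation}
In this proof we use the norm
\[
 \|f\|^2=\frac\lambda\pi\int_{-\infty}^\infty|f(-\lambda+i\omega)|^2d\omega .
\]

Consider any square-integrable input, not subject to the sector, that steers the
plant from rest at a finite negative time to $x$ at time $0$. Let $V$ and $Z$ be
the Laplace transforms of $v$ and $z$ restricted to $t\le0$. Parseval's identity
gives
\[
 J:=\int_{-\infty}^0e^{2\lambda t}(v^2-z^2)\,dt
   =\frac{\|V\|^2-\|Z\|^2}{2\lambda},
\]
and integration by parts in the state equation gives $Z+F=HV$.

Write $F/\Pi_k=F_1+F_2$, where $F_1$ collects the terms with $j\le k$. For such
$j$,
\[
 \frac{\varphi_j}{\Pi_k}
 =\frac{\sqrt{2a_j}}{(s+\bar p_j)\,b_{j+1}\cdots b_k}.
\]
This function is analytic in the left half-plane and has squared norm at most
$2a_j\lambda/(\lambda+a_j)\le2a_j$. Hence $\|F_1\|\le S_k$.

The poles of $F_2$ lie to the left of the line. Its inverse transform $f_2$
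satisfies $\int_0^\infty|f_2|^2dt=\sum_{j>k}|\xi_j|^2$, because $|\Pi_k|=1$ on the
imaginary axis. Therefore
\[
 \|F_2\|^2=2\lambda\int_0^\infty e^{2\lambda t}|f_2|^2dt
 \ge2\lambda\sum_{j>k}|\xi_j|^2 .
\]

Now divide $Z+F=HV$ by $\Pi_k$. The functions $Z/\Pi_k+F_1$ and $F_2$ belong to
the Hardy spaces on opposite sides of the line, so they are orthogonal. With
$\zeta=\mu\|Z\|$, (\ref{eq:line}) yields
\[
 (\zeta-S_k)_+^2+\|F_2\|^2\le\gamma^2\|V\|^2
 =2\lambda\gamma^2J+\kappa^2\zeta^2 .
\]
The maximum of $\kappa^2\zeta^2-(\zeta-S_k)_+^2$ over $\zeta\ge0$ is
$\kappa^2S_k^2/(1-\kappa^2)$. This proves (\ref{eq:key}) with $J$ in place of
$x^TPx$.

Let $W(x)$ be the infimum of $J$ over these inputs, that is, the required supply
of \cite{Wil}. It is finite, by controllability and the inequality just proved. A
finite infimum of a quadratic form over the fibers of a linear surjection is a
quadratic form, so $W(x)=x^TPx$, and (\ref{eq:key}) follows. Concatenating inputs
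gives
\[
 e^{2\lambda t}W(x(t))\le W(x(0))+\int_0^te^{2\lambda t'}(v^2-z^2)\,dt' .
\]
Differentiating at $t=0$ with constant $v$, we obtain (\ref{eq:cert}).
\end{proof}

Applying the lemma at suitable rates between the poles gives the first main
result.

\begin{thm}[Multi-Rate Weak Circle Criterion]\label{thm:multi}
The set $\Omega$ is compact and positively invariant, and every solution converges
to it. On $\Omega$,
\begin{equation}\label{eq:multi}
 |y|\le\frac mr\,\sqrt\delta\,\Big(\frac{4e}{\delta}\Big)^{d}.
\end{equation}
At most $d$ certificates are needed to imply (\ref{eq:multi}).
\end{thm}

\begin{proof}
Along a solution, every certificate satisfies
\begin{equation}\label{eq:ode}
 \tfrac{d}{dt}x^TPx\le m^2-2\lambda x^TPx .
\end{equation}
For small $\lambda$ we have $\kappa(\lambda)<1$ and $k=0$, so Lemma \ref{lem:key}
and observability give a certificate with $P>0$. Thus $\Omega$ is compact and
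solutions are bounded. By (\ref{eq:ode}), $\Omega$ is positively invariant and
contains all their limit points.

\emph{Choice of the rates.} Let $\chi(t)=\log\coth(t/2)$, and put
\[
 f(\lambda)=\sum_j\chi\big(|\log(\lambda/a_j)|\big),\qquad
 \tau=\tfrac12\log\tfrac1\rho .
\]
Then $\kappa=\rho e^f$. The open set $\{f>\tau\}$ contains every $a_j$ and is
bounded away from $0$ and $\infty$. Let $(\ell_i,\ell_i')$, $i=1,\dots,q\le d$, be
its components that contain some $a_j$, in increasing order. At their endpoints
$f=\tau$ and $\kappa^2=\rho$. Define
\[
 w_i=\sqrt{\ell_i'/\ell_i},\qquad
 w=\coth\frac\tau2=\frac{(1+\sqrt\rho)^2}{\delta}\le\frac4\delta .
\]
The $j$th term of $f$ exceeds $\tau$ on $(a_j/w,a_jw)$, so $w_i\ge w$.

On each component, the terms of $f$ truncated at $\tau$ still sum to at least
$\tau$. Integrating with respect to $\log\lambda$, we get
\begin{align*}
 \tau\sum_i\log w_i&\le d\int_0^\infty\min\{\tau,\chi(t)\}\,dt\\
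 &=d\int_0^\tau\chi(t)\,dt\le d\,\tau\log(ew).
\end{align*}
The equality holds because $\chi$ is its own inverse. The last step uses
$\chi(t)\le\log(\tau w/t)$ for $t\le\tau$, which holds because $t\coth(t/2)$ is
increasing. Hence
\begin{equation}\label{eq:prod}
 w_1\cdots w_q\le(ew)^d .
\end{equation}

\emph{Recursion.} Let $k_i$ be the number of $a_j$ below $\ell_i'$, with $k_0=0$,
so that $k_q=d$. For $x\in\Omega$ put $U_i=(\delta m^2+S_{k_i}^2)^{1/2}$. Lemma
\ref{lem:key} at $\lambda=\ell_i$ gives
\[
 2\ell_i\sum_{j>k_{i-1}}|\xi_j|^2\le\frac\rho\delta\,U_{i-1}^2 .
\]
Since $f(\ell_i')=\tau$ and $\log\frac{\lambda+a}{\lambda-a}\ge2a/\lambda$ for
$\lambda>a$, we also have $\sum_{j\le k_i}2a_j\le\tau\ell_i'$. The Cauchy--Schwarz
inequality and $\rho\log(1/\rho)\le\delta$ now give
\[
 U_i-U_{i-1}\le S_{k_i}-S_{k_{i-1}}
 \le w_i\sqrt{\frac{\tau\rho}{2\delta}}\,U_{i-1}\le\frac{w_i}2U_{i-1}.
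\]
Because $w_i\ge w$, we have $1+w_i/2\le w_i\max\{1,2/w\}$. Using $q\le d$ and
(\ref{eq:prod}),
\[
 r|y|\le U_q\le m\sqrt\delta\,\big(e\max\{w,2\}\big)^d
 \le m\sqrt\delta\,(4e/\delta)^d .\qedhere
\]
\end{proof}

For a specific plant, the constants in this proof can be replaced by a convex
optimization. Given rates $\lambda_1,\dots,\lambda_q>0$, consider the semidefinite
program in $\nu_i\ge0$ and symmetric $P_i$
\begin{equation}\label{eq:sdp}
\begin{aligned}
 \min\ \ &Y^2=m^2\textstyle\sum_i\nu_i\\
 \text{s.t.}\ \ &\textstyle\sum_i2\lambda_iP_i\succeq C^TC,\\
 &2x^TP_i(A_cx+Bv)+2\lambda_ix^TP_ix\\
 &\qquad\le\nu_i\big(v^2-(rCx)^2\big)\quad\forall\,x,v,i .
\end{aligned}
\end{equation}
The case $q=1$ is the ellipsoidal bound of \cite{MSB}, and adding rates never
increases the optimal value.

\begin{cor}\label{cor:sdp}
Let $m>0$. Every feasible point of (\ref{eq:sdp}) gives
$\limsup_{t\to\infty}|y(t)|\le Y$. If the rates include $\ell_1,\dots,\ell_q$ from
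the preceding proof, the optimal $Y$ is at most the right side of
(\ref{eq:multi}).
\end{cor}

\begin{proof}
As in (\ref{eq:ode}), $\limsup2\lambda_ix^TP_ix\le\nu_im^2$. Summing over $i$
proves the first claim.

For the second, let $(\ell_i,P_i)$ be the certificates of Lemma \ref{lem:key}, and
let $x$ be a random vector with $\mathbb E[2\ell_ix^TP_ix]\le m^2$ for all $i$.
Take expectations in (\ref{eq:key}). By Minkowski's inequality, the recursion
above remains valid when $S_k$ is replaced by its root mean square. Hence the
square of the right side of (\ref{eq:multi}) bounds
\[
 \max\{C\Xi C^T:\ \Xi\succeq0,\ 2\ell_i\operatorname{tr}(P_i\Xi)\le m^2\ \forall i\}.
\]
A small multiple of the identity is strictly feasible. Strong duality therefore
gives multipliers $\nu_i$ such that $(\nu_i,\nu_iP_i)$ is feasible in
(\ref{eq:sdp}) with this value.
\end{proof}

The bound (\ref{eq:multi}) is designed for $\rho$ near $1$. For small $\rho$ we
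use the Hankel singular values $\sigma_1,\dots,\sigma_d$ of $H$, each of which is
at most $\rho$. Define
\[
 \Phi(\lambda)=\Big(\frac1\lambda\int_0^\infty t^2h(t)^2e^{-\lambda t}dt\Big)^{1/2}.
\]
The first inequality below is from \cite{BD,GCP}. The second is an explicit
instance of the relation between nuclear Hankel operators and Besov spaces
\cite{Pel}.

\begin{lem}\label{lem:hankel}
We have
\[
 \|h\|_1\le2\sum_j\sigma_j,\qquad
 \int_0^\infty\Phi(\lambda)\,d\lambda\le2\sqrt2\sum_j\sigma_j .
\]
\end{lem}

\begin{proof}
The Hankel operator is real and symmetric, so
$h(t+t')=\sum_j\pm\sigma_j\psi_j(t)\psi_j(t')$ with continuous $\psi_j$ that are
orthonormal in $L^2(0,\infty)$. Setting $t'=t$ proves the first inequality.

For the second, let $\varpi(t)=\sqrt t\,e^{-\lambda t}$. Since
$\int_0^T\sqrt{t(T-t)}\,dt=\pi T^2/8$,
\[
 \iint h(t+t')^2\varpi(t)\varpi(t')\,dt\,dt'=\frac\pi8\lambda\Phi(\lambda)^2 .
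\]
The triangle inequality in this weighted space gives
\[
 \Phi(\lambda)\le\sqrt{\frac8\pi}\sum_j\sigma_j
 \int_0^\infty\psi_j(t)^2\sqrt{\frac t\lambda}\,e^{-\lambda t}dt .
\]
It remains to integrate in $\lambda$, using
$\int_0^\infty\sqrt{t/\lambda}\,e^{-\lambda t}d\lambda=\sqrt\pi$.
\end{proof}

\begin{thm}\label{thm:hankel}
Every solution satisfies
\begin{equation}\label{eq:hankel}
 \limsup_{t\to\infty}|y(t)|\le\frac mr
 \sinh\Big(\|h\|_1+\frac{2\sqrt2\,\rho}{1-\rho}\sum_j\sigma_j\Big).
\end{equation}
\end{thm}

\begin{proof}
The case $m=0$ follows from Theorem \ref{thm:multi}, so we scale to $m=1$. By the
same theorem, $v$ is essentially bounded. Choose $t_k\to\infty$ along which $|z|$
tends to its upper limit. A subsequence of the shifts $v(\cdot+t_k)$, extended by
zero, converges weak-$*$ in $L^\infty(\mathbb R)$ to some $\bar v$. The shifts of
$z$ then converge pointwise and boundedly to $h*\bar v$, and the constraint
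$|v|\le\sqrt{1+z^2}$ passes to the limit. It therefore suffices to bound
$\|z\|_\infty$ when
\[
 v\in L^\infty(\mathbb R),\qquad z=h*v,\qquad v^2\le1+z^2 .
\]

For $\lambda>0$ define
\begin{gather*}
 z_\lambda=(he^{-\lambda t})*v,\qquad X(\lambda)=\|z-z_\lambda\|_\infty,\\
 |g|_\lambda^2=\sup_t\ \lambda\int_0^\infty e^{-\lambda t'}g(t-t')^2dt' .
\end{gather*}
The causal system $H(s+\lambda/2)$ maps $e^{\lambda t/2}v$ to
$e^{\lambda t/2}z_\lambda$ and has $L^2$ gain at most $\rho$. Hence
$|z_\lambda|_\lambda\le\rho|v|_\lambda$. The constraint implies, almost
everywhere,
\begin{equation}\label{eq:pw}
 |v|\le\sqrt{1+X^2}+|z_\lambda| .
\end{equation}
Taking the norm $|\cdot|_\lambda$ in (\ref{eq:pw}) gives
\[
 |z_\lambda|_\lambda\le\frac{\rho}{1-\rho}\sqrt{1+X^2}.
\]

The derivative of $z-z_\lambda$ with respect to $\lambda$, taken in $L^\infty$, is
$(the^{-\lambda t})*v$. Thus $X$ is Lipschitz. Insert (\ref{eq:pw}) in this
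convolution and apply Cauchy--Schwarz to the term containing $z_\lambda$. For
almost every $\lambda$ we obtain
\[
 \frac{X'(\lambda)}{\sqrt{1+X^2}}\le
 \int_0^\infty t|h(t)|e^{-\lambda t}dt+\frac\rho{1-\rho}\Phi(\lambda).
\]
Since $X(0^+)=0$ and $X(\infty)=\|z\|_\infty$, integration and Lemma
\ref{lem:hankel} give (\ref{eq:hankel}).
\end{proof}

Every input with $|v|\le m$ is allowed by (\ref{eq:sys}), so no valid bound is
smaller than $(m/r)\|h\|_1$. For each fixed plant shape, (\ref{eq:hankel}) is
therefore exact to first order in the gain of $H$.

We next show that the exponential dependence on $d$ is unavoidable. The plants are
cascades of all-pass factors with separated poles, of the kind that are extremal
in the linear inequality \cite{BD}.

\begin{thm}\label{thm:lower}
Fix $\alpha<\beta$, $M>0$, $\rho\in(0,1)$, $d\ge1$ and $\eta>0$. There are a plant
of order $d$ with index $\rho$ and a nonlinearity in the sector
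$(\alpha,\beta,M)$, Lipschitz in $y$ and periodic in $t$, such that the solution
starting from rest satisfies
\[
 \limsup_{t\to\infty}|y(t)|\ge
 \frac mr\Big[\sinh\big((2d-1)\artanh\rho\big)-\eta\Big].
\]
\end{thm}

\begin{proof}
Scale to $m=1$. For $R\ge2$, take $a_j=R^j$ and
\begin{equation}\label{eq:HR}
 H_R(s)=\rho\,\frac{a_d}{s+a_d}\prod_{j<d}\frac{a_j-s}{a_j+s}.
\end{equation}
The plant $G=H_R/(r-cH_R)$ has order $d$ and index $\rho$.

The step response of $H_R$ is $g(t)=\sum_j\theta_j(1-e^{-a_jt})$. Evaluating
residues shows that, as $R\to\infty$, $\theta_j\to2\rho(-1)^{j-1}$ for $j<d$ and
$\theta_d\to\rho(-1)^{d-1}$. Hence $\sum_{j\ge k}\theta_j\to(-1)^{k-1}\rho$. Let
$T_k=R^{1/2-k}$. Then $a_jT_k\to0$ for $j<k$ and $a_jT_k\to\infty$ for $j\ge k$,
so
\begin{equation}\label{eq:step}
 \frac1{T_k}\int_0^{2T_k}\big|g(t)-(-1)^{k-1}\rho\big|\,dt\to0 .
\end{equation}

Put $\vartheta=\artanh\rho$ and $v_0=z_0=0$. For $k=1,\dots,d$ let
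\[
 v_k=(-1)^{k-1}\cosh(2k-1)\vartheta,\qquad z_k=\sinh(2k-1)\vartheta .
\]
The addition formulas give
\[
 z_k-z_{k-1}=(-1)^{k-1}\rho\,(v_k-v_{k-1}).
\]
Let $(v^\circ,z^\circ)$ interpolate these points linearly on consecutive intervals
of lengths $T_1,\dots,T_d$, which fill $[0,T]$. On each interval
$(v^\circ)^2-(z^\circ)^2$ is convex, because $\rho<1$, and is at most $1$ at the
endpoints. It is therefore at most $1$ throughout.

The response to $v^\circ$ from rest is $z=g*\dot v^\circ$. The time from the start
of the $k$th interval to $T$ is at most $2T_k$, so on $[0,T]$
\[
 |z-z^\circ|\le\sum_k\frac{|v_k-v_{k-1}|}{T_k}
 \int_0^{2T_k}\big|g-(-1)^{k-1}\rho\big|\,dt .
\]
By (\ref{eq:step}), this tends to zero. Multiply the input by a constant slightly
below $1$ and take $R$ large. Then $v^2<1+z^2$ on $[0,T]$ and $z(T)>z_d-\eta/2$.

Follow this input by a long interval of zero input, and repeat periodically to
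obtain $v^*$. Since $H_R$ is stable, a sufficiently long pause preserves the
constraint in every period and keeps the peaks of $z$ above $z_d-\eta$. Finally,
let $cy-n(t,y)$ be the projection of $v^*(t)$ onto
$[-\sqrt{1+r^2y^2},\sqrt{1+r^2y^2}]$. This nonlinearity lies in the sector, and
the projection is inactive along the constructed solution.
\end{proof}

The three theorems together describe the worst case. Let $\Theta_d(\rho)$ be the
least number such that
\begin{equation}\label{eq:Theta}
 \limsup_{t\to\infty}|y(t)|\le2\sqrt{\frac M{\beta-\alpha}}\,\sinh\Theta_d(\rho)
\end{equation}
for all plants of order $d$, all admissible sectors of index $\rho$ and all
solutions. The prefactor equals $m/r$.

\begin{cor}\label{cor:main}
For all $d\ge1$ and $0<\rho<1$,
\[
 (2d-1)\artanh\rho\ \le\ \Theta_d(\rho)\ \le\ 6d\artanh\rho .
\]
Moreover, uniformly in $d$,
\begin{align*}
 \Theta_d(\rho)&=\big(d-\tfrac12\big)\log\tfrac1{1-\rho}+O(d)
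   &&(\rho\to1),\\
 \Theta_d(\rho)&\le2d\rho\,(1+O(\rho)) &&(\rho\to0).
\end{align*}
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. Theorem \ref{thm:hankel}, Lemma
\ref{lem:hankel} and $\sigma_j\le\rho$ give
\[
 \Theta_d(\rho)\le2d\rho\Big(1+\frac{\sqrt2\,\rho}{1-\rho}\Big).
\]
This proves the last claim, and it is at most $6d\rho\le6d\artanh\rho$ when
$\rho\le4/7$.

Since $\arsinh t\le\log(2.5\,t)$ for $t\ge1$, Theorem \ref{thm:multi} gives
\[
 e^{\Theta_d(\rho)}\le2.5\sqrt\delta\,(4e/\delta)^d .
\]
Together with the lower bound, this proves the estimate for $\rho\to1$. For
$\rho\ge4/7$ the right side is at most $1.7(11/\delta)^d\le(21/\delta)^d$. In the
same range,
\[
 e^{6\artanh\rho}=\frac{(1+\rho)^3}{\delta^3}\ge\frac{1331}{63\,\delta}
 >\frac{21}\delta .\qedhere
\]
\end{proof}

The corollary also covers disturbances. Suppose that $n$ is the sum of a function
in the ordinary sector $[\alpha,\beta]$ and a signal bounded by $\bar w$. Then
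$|v|\le r|y|+\bar w$, so
\[
 v^2\le r^2y^2/\rho+\bar w^2/(1-\rho).
\]
This is a hyperbolic sector of index $\sqrt\rho$. The asymptotic disturbance gain
is thus bounded in terms of $d$, $\rho$ and $r$ alone.

No choice of invariant ellipsoid can give a result of this kind.

\begin{lem}\label{lem:ell}
Let $m>0$ and $P>0$. If $\{x:x^TPx\le1\}$ is positively invariant for
(\ref{eq:sys}), then the maximum of $|z|$ on this set is at least
$m\|h\|_2/\sqrt{2a_1}$.
\end{lem}

\begin{proof}
All inputs with $|v|\le m$ are allowed. Invariance and homogeneity therefore give
$x^TP(A_cx+Bv)\le0$ whenever $v^2\le m^2x^TPx$. As in \cite{ANP}, the S-lemma
provides $\epsilon\ge0$ such that, for all $(x,v)$,
\[
 2x^TP(A_cx+Bv)\le\epsilon\,(v^2/m^2-x^TPx).
\]
Taking $v=0$ shows that $\epsilon\le2a_1$. Now apply $v(t)=h(T-t)$ from rest, and
let $I=\int_0^Th^2dt$. Then $z(T)=I$ and $x(T)^TPx(T)\le2a_1I/m^2$. Rescaling
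$x(T)$ into the ellipsoid and letting $T\to\infty$ proves the claim.
\end{proof}

For the plants (\ref{eq:HR}) we have $\|h\|_2^2=\rho^2a_d/2$. Every invariant
ellipsoid then gives a bound on $|z|$ of at least $\frac12m\rho R^{(d-1)/2}$. For
$d\ge2$ this diverges with $R$, while (\ref{eq:Theta}) does not change. In
particular, optimizing the parameters in \cite{MSB} cannot remove the gap when
(\ref{eq:sector}) is all that is known about $n$.

We finally insert the new bounds in the sequential argument of \cite{MSB}.

\begin{thm}[Sequential Criterion]\label{thm:seq}
Let $(\alpha_i,\beta_i,M_i)$, $i=1,\dots,K$, be admissible sectors with indices
$\rho_i$ and with $M_K=0$. For $i<K$, let $Y_i$ be any of the bounds
(\ref{eq:multi}), (\ref{eq:sdp}), (\ref{eq:hankel}) for the $i$th sector, or let
\[
 Y_i=2\sqrt{\frac{M_i}{\beta_i-\alpha_i}}\,\sinh(6d\artanh\rho_i).
\]
Assume that
\begin{itemize}
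\item $n$ lies in the first sector for all $(t,y)$;
\item for some $\eta>0$ and each $i<K$, $n$ lies in sector $i+1$ whenever
      $|y|<Y_i+\eta$.
\end{itemize}
Then the origin is globally asymptotically stable.
\end{thm}

\begin{proof}
If a trajectory eventually satisfies the $i$th sector inequality, it eventually
has $|y|<Y_i+\eta$, and so satisfies the next one. By induction it eventually
satisfies the last one. That sector has a certificate with $P>0$, and
(\ref{eq:ode}) with $m=0$ gives $x(t)\to0$. The same inequality holds whenever
$|y|<\eta$, which proves Lyapunov stability.
\end{proof}

With the bounds (\ref{eq:sdp}), this theorem contains the sequential criteria of
\cite{MSB}. With the closed-form choice of $Y_i$, it requires only the order of
the plant and its Nyquist plot.

\section{A Numerical Example}\label{sec:ex}
All values in this section follow from closed-form expressions. Consider a plant
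with a lightly damped mode,
\[
 G_a(s)=\frac1{(s+1)^2}+\frac{2as}{s^2+2as+1},\qquad 0<a<1 .
\]
Suppose that $n^2\le1+y^2/16$ everywhere, and that $n$ lies in the ordinary sector
$[0,7.5]$ for $|y|<15$. The nonlinearity may be time-varying. One such function is
\begin{equation}\label{eq:exn}
 n(y)=\sat(7.5y)-\tfrac14\big(y-15\sat(y/15)\big),
\end{equation}
where $\sat$ is the unit saturation.

The first condition is the sector $(-\frac14,\frac14,2)$, for which $m=1$ and
$H=G_a/4$. Both terms of $G_a$ have unit $H_\infty$ norm, so $\rho\le1/2$. The
first term has $L^1$ norm $1$ and Hankel singular values $(\sqrt2\pm1)/4$. The
second is half the difference between $1$ and an all-pass function. Its Hankel
singular values are $\frac12,\frac12$, so its $L^1$ norm is at most $2$.
Subadditivity of the $L^1$ and nuclear norms gives
\[
 \|h\|_1\le\tfrac34,\qquad
 \textstyle\sum_j\sigma_j\le\frac14\big(1+\frac1{\sqrt2}\big).
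\]
By Theorem \ref{thm:hankel}, for every $a$,
\[
 \limsup_{t\to\infty}|y|\le4\sinh\Big(\frac34+\frac{1+\sqrt2}2\Big)
 <4\sinh2<14.6 .
\]

The second term of $G_a$ is positive real, and the real part of the first is at
least $-1/8$ on the imaginary axis. The sector $[0,7.5]$ is therefore admissible.
Theorem \ref{thm:seq} proves global asymptotic stability for all $a\in(0,1)$.

For comparison, the two terms have $H_2$ norms $1/2$ and $\sqrt a$. By Lemma
\ref{lem:ell}, every invariant ellipsoid for the first sector gives an output
bound of at least
\[
 \frac{1/2-\sqrt a}{\sqrt{2a}} .
\]
This exceeds $34$ at $a=10^{-4}$ and $350$ at $a=10^{-6}$.

Take $a=10^{-6}$ and the nonlinearity (\ref{eq:exn}). Any ordinary sector
containing its graph over $|y|<350$ contains $[-0.23,7.5]$. Admissibility requires
$-1/G_a(i\omega)$ to lie outside the disc having the sector as a diameter. But
$-1/G_a(i\sqrt3)$ is within $10^{-4}$ of $2-2\sqrt3\,i$, and
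\[
 (2+0.23)(2-7.5)+12=-0.265<0,
\]
so the point lies inside that disc. Thus the standard Circle Criterion does not
apply. The two-step criterion of \cite{MSB}, started from this first sector, also
fails for every choice of the second one.

\section{Conclusions}\label{sec:concl}
For strictly proper SISO plants, the hypotheses of the weak Circle Criterion imply
an ultimate output bound that does not depend on the location of the poles. The
worst case is exponential in the order. We have determined its exponent within an
absolute constant for all $\rho$, and asymptotically exactly as $\rho\to1$. The
program (\ref{eq:sdp}) is never worse than the ellipsoidal bound and can be better
by an arbitrarily large factor.

The closed-form bounds are worst-case statements and may exceed the ellipsoidal
one for a plant with a single time scale. We have not determined $\Theta_d(\rho)$
exactly. Whether it equals the lower bound $(2d-1)\artanh\rho$ remains open.

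\end{document}
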